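\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\makeatletter
\let\c@equation\c@theo
\makeatother
\renewcommand\theequation{\thetheo}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\CM}{\mathbb C}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\AC}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\DC}{\mathcal D}
\newcommand{\IC}{\mathcal I}
\newcommand{\JC}{\mathcal J}
\newcommand{\KC}{\mathcal K}
\newcommand{\NC}{\mathcal N}
\newcommand{\QC}{\mathcal Q}
\newcommand{\TC}{\mathcal T}
\newcommand{\ZC}{\mathcal Z}
\newcommand{\Zb}{\mathbf Z}
\newcommand{\unb}{\mathbf 1}
\newcommand{\eb}{\mathbf e}
\newcommand{\Us}{\mathsf U}
\newcommand{\Ls}{\mathsf L}
\newcommand{\Js}{\mathsf J}
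\newcommand{\For}{\mathbf{For}}
\newcommand{\Fbar}{\overline{\mathcal F}}
\newcommand{\act}{\triangleright}
\newcommand{\longiso}{\stackrel{\sim}{\longrightarrow}}
\newcommand{\stable}{\text{\rm -stab}}
\newcommand{\modules}{\text{\rm -mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Drinfeld centers of stable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnaf\'e and Rouquier categorified Malle's Fourier matrix for a cyclic group by a
quotient of the stable category of the double of the Taft algebra. They asked whether this
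quotient is the Drinfeld center of the stable category of the Taft algebra. We determine the
Drinfeld center of the stable category of every finite tensor category, and more generally
of every monoidal quotient of its derived category. The expected description holds if
infinite dimensional modules are allowed. With finite dimensional modules, it fails for every
non-semisimple Hopf algebra in characteristic zero. For the Taft algebra, the center is a
completion of the category of Bonnaf\'e and Rouquier. We classify its objects and show that it
still categorifies Malle's fusion datum.
\end{abstract}

\maketitle

A two-sided cell of a Weyl group carries a monoidal category, whose Drinfeld center governs the
corresponding family of unipotent characters~\cite{lusztig}. Families and Fourier matrices also
exist for spetsial complex reflection groups~\cite{malle},~\cite{bmm}, but their fusion rules
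involve signs. This suggests looking for triangulated cell categories.

For the cyclic group of order $d$, the candidate of Bonnaf\'e and Rouquier~\cite{br} is the stable
category $B\stable$ of the Taft algebra $B$ of dimension $d^2$. They do not compute its center.
They work instead with the quotient of $D(B)\stable$ by the modules which are projective over $B$,
where $D(B)$ is the Drinfeld double, and they recover Malle's fusion datum from it. This quotient
comes with a functor $\Fbar$ to the Drinfeld center $\Zb(B\stable)$, taken in the sense of stable
$\infty$-categories. They ask whether $\Fbar$ is an equivalence~\cite[\S5.C]{br}.

The question makes sense for any finite tensor category $\CC$, and we study it in this generality.
Our results are the following.
\begin{itemize}
\item The center of any monoidal quotient of $\Ind D^b(\CC)$ by a compactly generated ideal is the
quotient of $\Ind D^b(\Zb(\CC))$ by the kernel of the forgetful functor (Theorem~\ref{theo:center}).
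As a consequence, $\Zb(D^b(\CC))\simeq D^b(\Zb(\CC))$.

\item If $\CC$ is not semisimple, then $\Fbar$ is an equivalence if and only if it is full, if and only if
the forgetful functor detects projectivity of ind-objects of $\Zb(\CC)$ (Theorem~\ref{theo:criterion}).
This holds for finite groups in positive characteristic. It fails for {\it every} non-semisimple finite
dimensional Hopf algebra in characteristic zero (Theorem~\ref{theo:hopf}).

\item For the Taft algebra, $\Fbar$ is faithful and bijective on isomorphism classes. On endomorphisms
of the unit, it is the inclusion $\CM[t]_{(t)}\subset\CM[[t]]$ (Theorem~\ref{theo:taft}). The
center $\Zb(B\stable)$ categorifies Malle's fusion datum (Theorem~\ref{theo:malle}).
\end{itemize}
So the question has a negative answer, and yet $B\stable$ has the property expected of a cell category.
In our description of its center, the unipotent characters of the family are represented by infinite
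dimensional Pr\"ufer modules.

Lacabanne has reinterpreted the construction of~\cite{br} by means of semisimple
categories~\cite{lac1} and has extended it to $G(d,1,n)$~\cite{lac2}. Vashaw~\cite{vashaw} has compared the
Balmer spectra of the stable categories of $\CC$ and $\Zb(\CC)$, and our criterion is his Property~$(*)$.
The centers of some convolution categories of ind-coherent sheaves have been computed by Ben-Zvi, Nadler and
Preygel~\cite{bnp} and by Beraldo~\cite{beraldo}. Theorem~\ref{theo:center} is an algebraic counterpart
of these results, and relies on the standard use of adjoints over rigid monoidal categories. We also use
Rickard's idempotent modules~\cite{rickard}. For their relation with completions, see~\cite{bikp}
and~\cite{bs}, and for a counting argument over countable fields in that setting, see~\cite{ci}.

\bigskip

The first section introduces the categories and the comparison functor. The center is determined in the
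second section. The third section deals with stable categories and proves the criterion. In the fourth
section, we classify the objects of $\Zb(B\stable)$, and we compare with Malle's datum in the last one.
Appendix~\ref{sec:appendix} collects the general facts on $\infty$-categories and stable categories that we use.

\section{Finite tensor categories}

We fix an algebraically closed field $k$. All categories, functors and Drinfeld centers are $k$-linear.
In an $\infty$-category, $\Hom$ denotes morphisms in the homotopy category.

\subsection{The abelian center}\label{sub:abelian}
Let $\CC$ be a finite tensor category over $k$. Its Drinfeld center $\DC=\Zb(\CC)$ is again a finite
tensor category. In both categories, projective and injective objects coincide and form a tensor
ideal~\cite{egno}. We denote by $\Us:\DC\to\CC$ the forgetful functor, which is exact and faithful.

Let $\CC^e=\CC\boxtimes\CC^{\rm rev}$, where the second factor has the reversed tensor product. It acts on $\CC$ by
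$(Y\boxtimes Y')\act X=Y\otimes X\otimes Y'$. There is an equivalence
$\DC\simeq\Fun_{\CC^e}(\CC,\CC)$ under which $\Us$ is evaluation at
$\unb$~\cite[Proposition~7.13.8]{egno}.

The module functor $m:\CC^e\to\CC$, $W\mapsto W\act\unb$, is exact and preserves projectives. Its right
adjoint $m^R$ is therefore exact, and it is a module functor since $\CC^e$ is rigid. We put
$$R=m^R(\unb)\in\CC^e.$$

Let $\NC$ be a $\CC^e$-module category. Evaluation at $\unb$ is the functor
$$\Fun_{\CC^e}(\CC,\NC)\longrightarrow\Fun_{\CC^e}(\CC^e,\NC)=\NC$$
given by composition with $m$. So it has a left adjoint, given by composition with $m^R$:
\begin{equation}\label{eq:adjoint}
X\longmapsto \bigl(Y\mapsto m^R(Y)\act X\bigr).
\end{equation}
Given a module functor $G$ and a map $f:X\to G(\unb)$, the adjoint of $f$, evaluated at $\unb$, is
\begin{equation}\label{eq:beta}
\beta_f:\ R\act X\xrightarrow{\ R\act f\ }R\act G(\unb)\simeq G(mm^R(\unb))
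\xrightarrow{\ G(\text{counit})\ }G(\unb).
\end{equation}
In particular, $\Us$ has a left adjoint $\Ls$, and $\beta_f$ is invertible when $f$ is the unit
$X\to\Us\Ls(X)$.

\begin{lem}\label{lem:abelian}
The functors $\Us$ and $\Ls$ are exact and preserve projective objects. Given $X\in\CC$ and $M\in\DC$, we have
$$\Us\Ls(X)\simeq R\act X\qquad\text{and}\qquad \Ls(X\otimes\Us(M))\simeq\Ls(X)\otimes M.$$
\end{lem}

\begin{proof}
The first isomorphism comes from~(\ref{eq:adjoint}). It shows that $\Ls$ is exact, so that $\Us$
preserves injective objects. Since $\Us$ is exact, $\Ls$ preserves projective objects. The two sides of the
second isomorphism represent the functor $N\mapsto\Hom(X,\Us(N\otimes M^*))$.
\end{proof}

\subsection{Quotients of the derived category}
We view $D^b(\CC)$ as a monoidal stable $\infty$-category and we put $\KC(\CC)=\Ind D^b(\CC)$.

\begin{quote}
{\bf Hypothesis and notation.} {\it We fix thick two-sided ideals $\IC\subset D^b(\CC)$ and
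$\JC\subset D^b(\DC)$ such that $\Us(\JC)\subset\IC$ and $\Ls(\IC)\subset\JC$. We set
$$\AC=\Ind(D^b(\CC)/\IC)\qquad\text{and}\qquad\AC'=\Ind(D^b(\DC)/\JC).$$}
\end{quote}

Every $\IC$ occurs in such a pair. Indeed, $\Us\Ls$ preserves $\IC$, because the composition factors
of $R$ are of the form $Y\boxtimes Y'$. So one may take $\JC=\Us^{-1}(\IC)$. The category $\AC^c$ of compact
objects of $\AC$ is the idempotent completion of $D^b(\CC)/\IC$.

The functors $\Ls$ and $\Us$ induce an adjoint pair of continuous functors between $\AC$ and $\AC'$, denoted
by the same letters. The projection formula extends by continuity:
\begin{equation}\label{eq:projection}
\Ls(X\otimes\Us(M))\simeq\Ls(X)\otimes M\qquad(X\in\AC,\ M\in\AC').
\end{equation}

Let $\TC$ be the localizing subcategory of $\AC'$ generated by the compact objects $\Ls(X)$, for $X\in\CC$.
Its right orthogonal is $\Ker\Us$, since the objects of $\CC$ generate $\AC$. We denote by
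$\Gamma:\AC'\to\TC$ the right adjoint of the inclusion. By \S\ref{sub:loc}, the map
$\Gamma M\to M$ is characterized by the following property:
\begin{equation}\label{eq:gamma}
\text{\it $\Gamma M$ belongs to $\TC$ and $\Us(\Gamma M)\to\Us(M)$ is an isomorphism.}
\end{equation}

\subsection{The comparison functor}
The half-braidings make the action $\DC\times\CC\to\CC$ into a monoidal functor, so that $\DC$ acts on
$\CC$ as a monoidal category. All functors involved are exact in each variable. This structure therefore
passes to bounded derived categories, to their quotients, and to ind-completions. The universal property of
the center (\S\ref{sub:centers}) provides a continuous braided monoidal functor
$$\Phi:\AC'\longrightarrow\Zb(\AC),\qquad M\longmapsto\bigl(Y\mapsto\Us(M)\otimes Y\bigr),$$
such that $\For\circ\Phi=\Us$. Here, $\For:\Zb(\AC)\to\AC$ is the forgetful functor.

\section{The center of a quotient}

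\subsection{Induced objects}
We first show that $\Phi$ commutes with induction.

\begin{prop}\label{prop:induction}
The functor $\For$ has a left adjoint $\Js$. Given $X\in\CC$, the map $\Js(X)\to\Phi\Ls(X)$ adjoint to
the unit $X\to\Us\Ls(X)$ is an isomorphism.
\end{prop}

\begin{proof}
Write $\KC=\KC(\CC)$ and $\KC^e=\KC\otimes\KC^{\rm rev}$, and let $q:\KC\to\AC$ be the quotient functor.
The external product gives a monoidal functor $\KC^e\to\KC(\CC^e)$. It is fully faithful on compact
generators, by the K\"unneth formula, and its image contains all simple objects of $\CC^e$. So it is an
equivalence. Consequently, the exact module functors $m$ and $m^R$ extend to an adjoint pair of continuous
$\KC^e$-linear functors between $\KC^e$ and $\KC$.

A continuous $\KC^e$-linear functor $G:\KC\to\AC$ satisfies $G(Y)\simeq G(\unb)\otimes q(Y)$, so it factors
through $q$. Since $\AC^e$ is a monoidal localization of $\KC^e$, we obtain
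$$\Zb(\AC)=\Fun_{\AC^e}(\AC,\AC)\simeq\Fun_{\KC^e}(\KC,\AC),$$
and $\For$ becomes composition with $m$. The argument of \S\ref{sub:abelian} uses only the adjunction
$(m,m^R)$, so it applies here. Thus $\Js$ exists and is given by~(\ref{eq:adjoint}), and the image under
$\For$ of the adjoint of a map $f$ is given by~(\ref{eq:beta}).

Take $G=\Phi\Ls(X)$ and let $f$ be the unit. As $\For$ is conservative, we have to show that $\beta_f$ is
invertible. This map is the image under $q$ of the corresponding map for $\IC=\JC=0$, so we may assume that
$\AC=\KC$. All terms of~(\ref{eq:beta}) then lie in the full subcategory $\CC$ of $\KC$, and the first and
last arrows are those of the abelian setting.

The middle arrow is the value at $W=R$ of the linearity constraint
$W\act G(\unb)\simeq G(W\act\unb)$, which is natural in $W\in\CC^e$. For $W=Y\boxtimes Y'$, it is given by
the half-braiding of $\Ls(X)$, by construction of $\Phi$. So it agrees with the abelian constraint on these
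objects. Every $W$ is a quotient of such an object and the two sides are exact in $W$, hence the two
constraints agree on $\CC^e$. Therefore $\beta_f$ is the map of \S\ref{sub:abelian}, which is invertible.
\end{proof}

\subsection{Description of the center}
The main result of this section is as follows.

\begin{theo}\label{theo:center}
With the above notation:
\begin{itemize}
\item[(a)] The functor $\Phi$ restricts to an equivalence $\TC\longiso\Zb(\AC)$, and it induces a braided
monoidal equivalence
$$\AC'/\Ker\Us\longiso\Zb(\AC).$$

\item[(b)] It identifies $\Zb(\AC^c)$ with the full subcategory of those $M\in\TC$ such that $\Us(M)$ is compact.

\item[(c)] Given $M$, $N\in\AC'$, we have
$\Hom_{\Zb(\AC)}(\Phi M,\Phi N)\simeq\Hom_{\AC'}(\Gamma M,N)$.
\end{itemize}
\end{theo}

\begin{proof}
Let $X\in\CC$ and $N\in\AC'$. The composition
$$\Hom(\Ls X,N)\longrightarrow\Hom(\Phi\Ls X,\Phi N)\longiso\Hom(\Js X,\Phi N)\simeq\Hom(X,\Us N)$$
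is the adjunction isomorphism, and its second arrow is bijective by Proposition~\ref{prop:induction}. So the
first arrow is bijective. Since $\Phi$ is exact and continuous, it follows that
\begin{equation}\label{eq:ff}
\Hom(M,N)\longiso\Hom(\Phi M,\Phi N)\qquad\text{for all $M\in\TC$ and $N\in\AC'$.}
\end{equation}
Hence $\Phi$ is fully faithful on $\TC$, and $\Phi(\TC)$ is a localizing subcategory containing the
$\Js(X)$'s. These are compact generators of $\Zb(\AC)$, because $\For$ is continuous and conservative. So
$\Phi(\TC)=\Zb(\AC)$.

The functor $\Phi$ vanishes on the ideal $\Ker\Us$, and $\TC\to\AC'/\Ker\Us$ is an equivalence. This
proves~(a). Statement~(b) follows from~(a) and \S\ref{sub:centers}. Finally,
$\Phi(\Gamma M)\simeq\Phi(M)$ by~(\ref{eq:gamma}), so~(c) follows from~(\ref{eq:ff}).
\end{proof}

\subsection{Bounded derived categories}
When $\IC=0$, ind-objects can be dispensed with.

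\begin{coro}\label{coro:derived}
The functor $\Phi$ induces a braided monoidal equivalence $D^b(\Zb(\CC))\longiso\Zb(D^b(\CC))$.
\end{coro}

\begin{proof}
Take $\IC=\JC=0$ and represent objects of $\KC(\DC)$ by complexes of injective ind-objects
(\S\ref{sub:stable}). The functor $\Us$ acts termwise. Let $M$, $N\in D^b(\DC)$. The cone of
$\Gamma M\to M$ is killed by $\Us$, so it is acyclic. It therefore has no non-zero map to a shift of $N$,
which is a bounded below complex of injectives. So $\Hom(M,N)\simeq\Hom(\Gamma M,N)$, and full faithfulness
follows from Theorem~\ref{theo:center}(c).

Let now $M\in\TC$ with $\Us(M)$ compact. The total cohomology of $M$ has finite length, so there is a
quasi-isomorphism $M\to M'$ with $M'\in D^b(\DC)$. Its image under $\Us$ is a quasi-isomorphism between objects
of $D^b(\CC)$, hence an isomorphism. So $\Phi(M)\simeq\Phi(M')$.
\end{proof}

\section{Stable categories}

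\begin{quote}
{\bf Hypothesis and notation.} {\it For the rest of the paper, $\CC$ is not semisimple, and $\IC$ and $\JC$
are the ideals of perfect complexes. We write $\stab(\CC)=\AC^c$ and $\Stab(\CC)=\AC$, and similarly for $\DC$.}
\end{quote}

This choice of $(\IC,\JC)$ is allowed by Lemma~\ref{lem:abelian}. Let $\QC$ be the Verdier quotient of
$\stab(\DC)$ by the objects which are projective in $\CC$. The functor $\Phi$ induces
$$\Fbar:\QC\longrightarrow\Zb(\stab(\CC)).$$
For the Taft algebra, this is the functor of~\cite[\S5.C]{br}. (The quotient is introduced there as an
additive quotient, and then used as a triangulated category. The additive quotient maps to $\QC$, so our
results on the failure of fullness apply to it as well.)

Let $\omega$ be an exact faithful functor from $\CC$ to finite dimensional vector spaces, and let
$H=\End(\omega)$ and $D=\End(\omega\Us)$. Then $\CC=H\modules$, $\DC=D\modules$, and $\Us$ is restriction along
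a morphism $H\to D$. The algebras $H$ and $D$ are selfinjective, and $D$ is projective over $H$ on both sides
by Lemma~\ref{lem:abelian}. The homotopy category of $\Stab(\DC)$ is the stable category of all
$D$-modules. We denote its morphism spaces by $\sHom$.

\subsection{Completion}
Let $N$ be a finite dimensional $D$-module. By the duality~(\ref{eq:ar}), the functor $\sHom(-,N)$ turns
filtered colimits in $\Stab(\DC)$ into inverse limits. So Theorem~\ref{theo:center}(c) gives
$$\Hom(\Phi M,\Phi N)\simeq\varprojlim_{T\to M}\sHom(T,N),$$
where $T$ runs over the compact objects of $\TC$. Morphism spaces between such objects of the center are thus
inverse limits of finite dimensional spaces. A morphism in $\QC$, on the other hand, involves only finitely many
scalars. The next proposition exploits this difference. We put
$$\eb=\Gamma\unb.$$

\begin{prop}\label{prop:compact}
If $\Fbar$ is full, then $\eb$ is compact.
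\end{prop}

\begin{proof}
Let $S$ be a simple $D$-module. We first prove that $\sHom(S,\eb)$ is finite dimensional. Let $S'$ and
$\tr:\sHom(S,S')\to k$ be as in~(\ref{eq:ar}). By Theorem~\ref{theo:center}(c), we have
$$\Hom(\Phi\unb,\Phi S')\simeq\sHom(\eb,S')\simeq\sHom(S,\eb)^*.$$
Assume that $\sHom(S,\eb)$ is infinite dimensional.

If $k$ is countable, there are countably many finite dimensional modules up to isomorphism, so
$\Hom_\QC(\unb,S')$ is countable. Since $\sHom(S,\eb)^*$ is uncountable, $\Fbar$ is not full.

Suppose now that $k$ is uncountable. Choose a countable subfield $k_0$ over which the morphism $H\to D$ and
the modules $\unb$ and $S$ are defined. We denote their $k_0$-forms with an index $0$. Selfinjectivity and
projectivity descend to $k_0$, so the construction of $\Gamma$ makes sense for $H_0\to D_0$. It gives a map
$\eb_0\to\unb_0$, and $\eb\simeq k\otimes_{k_0}\eb_0$ by~(\ref{eq:gamma}). Let $V_0=\sHom(S_0,\eb_0)$. Then
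$\sHom(S,\eb)=k\otimes_{k_0}V_0$, so $V_0$ is infinite dimensional and
$$\Hom(\Phi\unb,\Phi S')\simeq\Hom_{k_0}(V_0,k).$$

A morphism $\unb\to S'$ in $\QC$ is a fraction $hs^{-1}$, where $M$ is a finite dimensional module,
$s:M\to\unb$, $h:M\to S'$, and $\Us(s)$ is invertible in $\stab(\CC)$. The cone of $s$ is right orthogonal to
$\TC$, so the map $\eb\to\unb$ has a unique lift $a:\eb\to M$. The morphism $\Fbar(hs^{-1})$ corresponds to
$$V_0\longrightarrow k,\qquad g\longmapsto\tr(h\circ a\circ g).$$
The data $M$, $S'$, $s$, $h$ and $\tr$ are defined over a finitely generated extension $k_1$ of $k_0$. Over
$k_1$, the cone of $s$ is still projective as a module over $k_1\otimes_{k_0}H_0$, so a lift exists over $k_1$. By
uniqueness, $a$ is defined over $k_1$. The above map therefore takes its values in $k_1$.

But $k$ has infinite transcendence degree over $k_0$, so some $k_0$-linear map $V_0\to k$ takes infinitely many
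algebraically independent values. Again, $\Fbar$ is not full.

So $\sHom(S,\eb)$ is finite dimensional for every simple $S$. We may assume that the module $\eb$ has no non-zero
injective direct summand. A non-zero map $S\to\eb$ cannot then factor through an injective module, as it would
extend to an embedding of the injective hull of $S$. So $\eb$ has a finite dimensional socle. It embeds in the
injective hull of this socle, hence it is finite dimensional.
\end{proof}

\subsection{A criterion}
Condition~(c) below is Property~$(*)$ of~\cite{vashaw}.

\begin{theo}\label{theo:criterion}
The following are equivalent:
\begin{itemize}
\item[(a)] $\Fbar$ is an equivalence.
\item[(b)] $\Fbar$ is full.
\item[(c)] Every ind-object of $\Zb(\CC)$ which is projective as an ind-object of $\CC$ is projective.
\end{itemize}
If they hold, then $\Phi$ induces an equivalence $\stab(\Zb(\CC))\longiso\Zb(\stab(\CC))$.
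\end{theo}

\begin{proof}
It is clear that (a) implies (b). Note that, by~(\ref{eq:projection}),
$$T\otimes M=0\qquad\text{for all $T\in\TC$ and $M\in\Ker\Us$.}\leqno{(\sharp)}$$

Assume (b) and let $C$ be the cone of $\eb\to\unb$. It is compact by Proposition~\ref{prop:compact}, so it has
a dual $C^*$. As $\Us(C)=0$, we have $\Us(C^*)=0$. So $(\sharp)$ gives
$$\sHom(C,\eb[1])\simeq\sHom(\unb,\eb[1]\otimes C^*)=0,$$
and therefore $\unb\simeq\eb\oplus C$. The simple module $\unb$ has no non-trivial idempotent endomorphism in the
stable category. Moreover, $\Us(\eb)\simeq\unb$ is non-zero in $\stab(\CC)$, because $\CC$ is not semisimple. So $C=0$ and
$\unb\in\TC$. Applying $(\sharp)$ to $T=\unb$, we get $\Ker\Us=0$, which is~(c).

Assume (c). Then $\QC=\stab(\DC)$ and $\TC=\Stab(\DC)$. By Theorem~\ref{theo:center}, it remains to show that $M$ is
compact whenever $\Us(M)$ is compact. The object $\unb$ is compact and lies in $\TC$, so it lies in the thick
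subcategory generated by the $\Ls(X)$, for $X\in\CC$. Hence $M$ lies in the thick subcategory generated by the objects
$\Ls(X)\otimes M\simeq\Ls(X\otimes\Us(M))$, which are compact.
\end{proof}

\subsection{Hopf algebras}
We now apply the criterion to $\CC=H\modules$, where $H$ is a Hopf algebra. In this case, $D=D(H)$ is the Drinfeld double.

\begin{theo}\label{theo:hopf}
Let $H$ be a non-semisimple finite dimensional Hopf algebra over $k$. If $\Fbar$ is full, then $H^*$ is
semisimple. In particular, $\Fbar$ is never full when $k$ has characteristic zero.
\end{theo}

\begin{proof}
The algebras $H$ and $H^*$ are subalgebras of $D(H)$, and multiplication is bijective on both $H\otimes H^*$ and
$H^*\otimes H$. So $N=D(H)\otimes_{H^*}k$ is free of rank one over $H$. If $\Fbar$ is full, then $N$ is a projective
$D(H)$-module by Theorem~\ref{theo:criterion}. By adjunction,
$$\sHom_{H^*}(k,k)\simeq\sHom_{D(H)}(N,k)=0.$$
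The trivial $H^*$-module is thus projective, and $H^*$ is semisimple. In characteristic zero, this forces $H$ to be
semisimple, by the theorem of Larson and Radford~\cite{lr}.
\end{proof}

The assumption on the characteristic cannot be removed.

\begin{coro}
Let $G$ be a finite group whose order is divisible by the characteristic of $k$. Then
$$\Zb(kG\stable)\simeq D(kG)\stable\simeq\prod_{g}kC_G(g)\stable,$$
where $g$ runs over representatives of the conjugacy classes of $G$.
\end{coro}

\begin{proof}
A $D(kG)$-module is a family of $kC_G(g)$-modules $M_g$, and its restriction to $kG$ is
$\bigoplus_g kG\otimes_{kC_G(g)}M_g$. If the latter is projective, then so is each $M_g$, being a direct summand of its
restriction to $C_G(g)$. So condition~(c) of Theorem~\ref{theo:criterion} holds, as was noted in~\cite{vashaw}.
\end{proof}

\begin{rema}
We have not been able to decide whether, in characteristic zero, condition~(c) fails for all non-semisimple
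finite tensor categories. The proof of Theorem~\ref{theo:hopf} uses a fiber functor.
\end{rema}

\section{The Taft algebra}

\begin{quote}
{\bf Hypothesis and notation.} {\it Let $k=\CM$ and let $\zeta$ be a root of unity of order $d\ge2$. We take
$\CC=B\modules$, where $B$ is the Taft algebra, and we put $\ZC=\Zb(B\stable)$.}
\end{quote}

We use the notation of~\cite[\S1 and \S2]{br}. The algebra $D(B)$ is generated by $K$, $E$, $F$ and a central element $z$, with
$$K^d=z^d=1,\quad E^d=F^d=0,\quad KE=\zeta EK,\quad KF=\zeta^{-1}FK,\quad [E,F]=K-zK^{-1},$$
and $B$ is the subalgebra generated by $K$ and $E$.

\subsection{Blocks}\label{sub:blocks}
The following facts are due to Chen and to Erdmann, Green, Snashall and Taillefer (see~\cite{egst}
and~\cite[\S2]{br}). The simple $D(B)$-modules $M_\lambda$ are indexed by the pairs $\lambda=(l,p)\in(\ZM/d\ZM)^2$. If
we take $1\le l\le d$, then $M_\lambda$ has dimension $l$. The kernel of $E$ on $M_\lambda$ is a line, on which $K$
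and $z$ act by $\zeta^{p+l-1}$ and $\zeta^{2p+l-1}$. The modules $M_{d,p}$ are projective.

Let $\Lambda^\#$ be the set of pairs with $l\ne d$ and let $\iota(l,p)=(d-l,p+l)$. For $\lambda\in\Lambda^\#$, the
block of $M_\lambda$ has exactly two simple modules, $M_\lambda$ and $M_{\iota(\lambda)}$. The projective cover of $M_\lambda$
has Loewy layers $M_\lambda$, $M_{\iota(\lambda)}^{\oplus2}$, $M_\lambda$.

Fix $\lambda\in\Lambda^\#$. The quiver of its block has two arrows in each direction. The algebra $D(B)$ is symmetric,
being unimodular with inner square of the antipode. A symmetrizing form gives a perfect pairing between the two
spaces of arrows, and this pairing determines the product. So the module category of the block is equivalent to
the category of $\ZM/2\ZM$-graded modules over
$$A=\CM[x,y]/(x^2,y^2),\qquad\text{with $x$ and $y$ odd.}$$
We denote the change of parity by $\langle1\rangle$. The modules $M_\lambda$ and $M_{\iota(\lambda)}$ correspond to $\CM$
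and $\CM\langle1\rangle$. Note that the basis $(x,y)$ of the arrows leaving the even vertex can be chosen arbitrarily.

\subsection{Induced modules}
Let $B'$ be the subalgebra generated by $B$ and $z$. Its characters are the $\CM_\mu$, for $\mu\in(\ZM/d\ZM)^2$, where
$\CM_\mu$ is the kernel of $E$ on $M_\mu$. The module $V_\mu=D(B)\otimes_{B'}\CM_\mu$ has dimension $d$ and, by
adjunction, its head is $M_\mu$. The modules induced from the simple $B$-modules are direct sums of $V_\mu$'s, and every
$V_\mu$ occurs. So $\TC$ is generated by the $V_\mu$'s.

The radical of $V_\lambda$ has dimension $d-l=\dim M_{\iota(\lambda)}$, so it is $M_{\iota(\lambda)}$ by the description
of the projective covers. We can therefore choose $(x,y)$ so that $V_\lambda$ corresponds to
$$V=A/xA.$$
Given a graded $A$-module $N$, we put $H_x(N)=\Ker(x|_N)/xN$.

\begin{lem}\label{lem:margolis}
A morphism in the block of $M_\lambda$ becomes invertible under $\Us$ if and only if it induces an isomorphism on $H_x$.
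\end{lem}

\begin{proof}
Let $P$ be the projective cover of the $B'$-module $\CM_\lambda$. Its composition factors are the $d$ characters on
which $z$ acts as on $\CM_\lambda$, each with multiplicity one, and $\CM_{\iota(\lambda)}$ is one of them. So the
component of $D(B)\otimes_{B'}P$ in our block is a projective module with submodule $V_{\iota(\lambda)}$ and quotient
$V_\lambda$. It follows that $V_{\iota(\lambda)}$ corresponds to $xA\simeq V\langle1\rangle$.

The component of $\TC$ in the block is thus generated by $V$, and the shifts of $V$ are $V$ and $V\langle1\rangle$. The
lemma follows, since $\sHom(V\oplus V\langle1\rangle,N)=H_x(N)$.
\end{proof}

The module $A/yA$ is an extension of $\CM$ by $\CM\langle1\rangle$, and $H_x(A/yA)=0$. Using this module and its change of
parity, we obtain
\begin{equation}\label{eq:shift}
M_\lambda[1]\simeq M_{\iota(\lambda)}\quad\text{and}\quad M_\lambda[2]\simeq M_\lambda\qquad\text{in $\QC$.}
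\end{equation}

\subsection{Pr\"ufer modules}
Let $\Pi$ be the graded $A$-module with even basis $(a_i)_{i\ge0}$ and odd basis $(b_i)_{i\ge0}$, where
$$xa_i=b_{i-1},\qquad ya_i=b_i,\qquad xb_i=yb_i=0.$$
Here, $a_{-1}=b_{-1}=0$. Let $t$ be the endomorphism of $\Pi$ given by $a_i\mapsto a_{i-1}$ and $b_i\mapsto b_{i-1}$. It is
locally nilpotent, so $\CM[[t]]$ acts on $\Pi$. There is an exact sequence
\begin{equation}\label{eq:prufer}
0\longrightarrow V\longrightarrow\Pi\stackrel{t}{\longrightarrow}\Pi\longrightarrow0.
\end{equation}
So $\Pi$ is the union of the submodules $\Pi_n=\Ker t^n$, which are iterated extensions of $V$. Hence $\Pi\in\TC$.

Let $\pi:\Pi\to\CM$ be the coefficient of $a_0$. As $H_x(\Pi)=\CM a_0$, it follows from Lemma~\ref{lem:margolis}
and~(\ref{eq:gamma}) that $\pi$ identifies $\Pi$ with $\Gamma M_\lambda$. From now on, we denote an object of $\QC$ and its
image in $\ZC$ by the same letter.

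\begin{prop}\label{prop:end}
We have $\End_\ZC(M_\lambda)=\CM[[t]]$, and $\Fbar$ identifies $\End_\QC(M_\lambda)$ with the subring $\CM[t]_{(t)}$.
Moreover, $\Hom(M_\lambda,M_\lambda[1])=0$ in both categories.
\end{prop}

\begin{proof}
The morphisms of modules $\Pi\to\CM$ are the linear forms on the even part, that is, the maps $\pi\circ f(t)$ for
$f\in\CM[[t]]$. Any morphism $\Pi\to A$ has its image in the radical, since $xy\Pi=0$. So no non-zero morphism
$\Pi\to\CM$ factors through a projective module. Also, there is no non-zero morphism $\Pi\to\CM\langle1\rangle$. The statements
about $\ZC$ now follow from Theorem~\ref{theo:center}(c) and~(\ref{eq:shift}).

A morphism $\CM\to\CM\langle i\rangle$ in $\QC$ is a fraction $hs^{-1}$, where $M$ is finite dimensional,
$h:M\to\CM\langle i\rangle$, and $s:M\to\CM$ is an isomorphism on $H_x$. Exactly one indecomposable summand of $M$ has non-zero
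$H_x$, and we may replace $M$ by this summand. Then $M$ is not projective, so $xyM=0$. Such a module is the direct sum of a
submodule with even head and a submodule with odd head. Since $M$ is indecomposable and $s\neq0$, its head is even.

So $M$ is an indecomposable representation $x,y:M_{\rm even}\to M_{\rm odd}$ of the Kronecker quiver, where $x$ is surjective with
a kernel of dimension one. Its dimension vector is $(n+1,n)$ for some $n\ge0$. By Kronecker's classification, $M$ is the
quotient of $\Pi$ by the span of the $a_j$ for $j>n$ and the $b_j$ for $j\ge n$. The quotient map $r:\Pi\to M$ is an isomorphism on $H_x$.

If $i=1$, then $h=0$. If $i=0$, composition with $r$ identifies the morphisms $M\to\CM$ with the maps $\pi\circ f(t)$, where $f$ is
a polynomial of degree at most $n$. Write $hr=\pi f(t)$ and $sr=\pi g(t)$. The condition on $s$ means that $g(0)\ne0$, and
$$\Fbar(hs^{-1})=f/g\in\CM[[t]].$$
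This vanishes only if $h=0$. As $n$, $f$ and $g$ vary, we obtain exactly the elements of $\CM[t]_{(t)}$.
\end{proof}

\subsection{Classification of objects}
Given $n\ge1$, we denote by $M_\lambda/t^n$ the cone of $t^n\in\End_\QC(M_\lambda)$. Let $[\Lambda^\#/\iota]$ be a set of
representatives of the $\iota$-orbits in $\Lambda^\#$.

\begin{theo}\label{theo:taft}
For the Taft algebra, the following hold.
\begin{itemize}
\item[(a)] In each of the categories $\QC$ and $\ZC$, every object is a finite direct sum, with uniquely determined
multiplicities, of the indecomposable objects
$$M_\lambda,\quad M_\lambda[1],\quad M_\lambda/t^n,\quad (M_\lambda/t^n)[1]\qquad(\lambda\in[\Lambda^\#/\iota],\ n\ge1).$$

\item[(b)] The functor $\Fbar$ is faithful and bijective on isomorphism classes. It is not full: given $N\in\QC$, we have
$$\Hom_\ZC(M_\lambda,N)\simeq\Hom_\QC(M_\lambda,N)\otimes_{\CM[t]_{(t)}}\CM[[t]].$$

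\item[(c)] It induces an isomorphism of Grothendieck rings $\Gr(\QC)\longiso\Gr(\ZC)$. The classes of the $M_\lambda$,
for $\lambda\in[\Lambda^\#/\iota]$, form a $\ZM$-basis of these rings.
\end{itemize}
\end{theo}

\begin{proof}
We view $\ZC$ inside $\TC$, by Theorem~\ref{theo:center}(b). Both $\QC$ and $\ZC$ decompose according to the blocks of $D(B)$, so we
work in the block of $M=M_\lambda$. In either category, let $O=\End(M)$. This is a discrete valuation ring with uniformizer $t$. Put
$H^i(N)=\Hom(M,N[i])$. By~(\ref{eq:shift}), these $O$-modules are $2$-periodic in $i$, naturally in $N$, up to an automorphism of $O$.
We claim that:
$$\text{\it the $H^i(N)$ are finitely generated, and they all vanish only if $N=0$.}\leqno{(\flat)}$$

In $\QC$, this holds because the block is generated by $M$ as a triangulated category. In $\ZC$, let $N\in\TC$ with $\Us(N)$ compact, so
that $H^i(N)=\sHom(\Pi,N[i])$. By adjunction, the spaces $\sHom(V,N[i])$ are finite dimensional, hence so are the $\sHom(\Pi_n,N[i])$.
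The Milnor sequence then gives
$$H^i(N)=\varprojlim_n\sHom(\Pi_n,N[i]).$$
The $n$-th term is killed by $t^n$, so $H^i(N)$ is $t$-adically separated. By~(\ref{eq:prufer}), $H^i(N)/tH^i(N)$ embeds in
$\sHom(V,N[i])$. A separated $\CM[[t]]$-module which is finite dimensional modulo $t$ is finitely generated. Finally, if all the
$H^i(N)$ vanish, then so do all the $\sHom(V,N[i])$, and $N=0$ since $N\in\TC$. This proves~$(\flat)$.

\medskip

(a) By Proposition~\ref{prop:end}, the pair $(H^0,H^1)$ is $(O,0)$ for $M$ and $(O/t^nO,0)$ for $M/t^n$. Given $N$, decompose
$H^0(N)$ and $H^{-1}(N)$ into cyclic modules. A generator of a summand is a map $M\to N$ or $M[1]\to N$. If it is killed by $t^n$, it extends to
$M/t^n$ or to $(M/t^n)[1]$. The sum of the maps so obtained is an isomorphism on all the $H^i$, so its cone is zero by~$(\flat)$.
Uniqueness and indecomposability follow from the corresponding facts for $O$-modules.

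\medskip

(b) The bijection on isomorphism classes follows from~(a). Both sides of the displayed formula are cohomological functors of $N$,
as $\CM[[t]]$ is flat over $\CM[t]_{(t)}$. They agree on the shifts of $M$, hence on all $N$. In particular, $\Fbar$ is injective on
morphisms with source a shift of $M$. Completion does not change the kernel and the cokernel of $t^n$ on a finitely generated module. So
$\Fbar$ is bijective on morphisms with source a shift of $M/t^n$. By~(a), it is faithful.

\medskip

(c) The class of $M/t^n$ is zero, so the Grothendieck group of the block is generated by the class of $M$. The function
$N\mapsto\rk H^0(N)-\rk H^1(N)$ is additive on distinguished triangles, by periodicity, and takes the value $1$ on $M$.
\end{proof}

\section{Comparison with Malle's fusion datum}

The non-trivial family of unipotent characters of the cyclic group of order $d$ is indexed by the pairs of integers $(i,j)$ with
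$0\le i<j\le d-1$. Malle's $\ZM$-fusion datum~\cite{malle} consists of the Frobenius eigenvalues $\zeta^{ij}$ and of a Fourier matrix. Up to
conjugation by a diagonal matrix of signs, the entries of this matrix are
$$\frac1d\bigl(\zeta^{ij'+ji'}-\zeta^{ii'+jj'}\bigr)$$
(see~\cite[\S7.C]{br}). We put $X_{i,j}=M_{j-i,i}\in\ZC$. The pairs $(j-i,i)$ form a set of representatives of the $\iota$-orbits in $\Lambda^\#$.

Let $z\theta$ be the central element of $D(B)$ which defines the twist associated with the pivot $z^{-1}K$~\cite[\S6.A]{br}. It acts on all
$D(B)$-modules, so Theorem~\ref{theo:center} turns it into an automorphism of the identity functor of $\ZC$. Since $\Fbar$ is braided and
essentially surjective, the homotopy category of $\ZC$ is rigid and this automorphism is a twist. We give $\ZC$ the corresponding pivotal
structure, with trace $\Tr_+$, and we denote its braiding by $c$.

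\begin{theo}\label{theo:malle}
Up to isomorphism and shift, the $X_{i,j}$ are exactly the indecomposable objects of $\Zb(B\stable)$ whose class in the Grothendieck ring is
non-zero. Their classes form a basis of this ring. The twist of $X_{i,j}$ is $\zeta^{ij}$, and
$$\Tr_+\bigl(c_{X_{i',j'},X_{i,j}}\circ c_{X_{i,j},X_{i',j'}}\bigr)=\frac{\zeta}{\zeta-1}\bigl(\zeta^{-ij'-ji'}-\zeta^{-ii'-jj'}\bigr).$$
So $\Zb(B\stable)$ categorifies Malle's $\ZM$-fusion datum, with the normalization and the change of $\zeta$ into $\zeta^{-1}$ used
in~\cite[\S7.C]{br}.
\end{theo}

\begin{proof}
The first two assertions follow from Theorem~\ref{theo:taft}. The functor $D(B)\modules\to\ZC$ preserves braidings and twists, hence traces.
By~\cite[\S6.B]{br}, the element $z\theta$ acts on $M_{l,p}$ by $\zeta^{p(p+l)}$, and the trace of the double braiding on
$M_{l,p}\otimes M_{l',p'}$ is
$$\frac{\zeta}{1-\zeta}\,\zeta^{-ll'-lp'-pl'-2pp'}(1-\zeta^{ll'}).$$
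It remains to substitute $(l,p)=(j-i,i)$ and $(l',p')=(j'-i',i')$. The signs in Malle's matrix are obtained by replacing some of the $X_{i,j}$ by
$X_{i,j}[1]$.
\end{proof}

\appendix

\section{Reminders on centers and localization}\label{sec:appendix}

\subsection{Centers}\label{sub:centers}
We refer to~\cite[\S5.3]{lurie} and~\cite{bfn}. Tensor products of presentable stable $\infty$-categories are taken over the derived category of $k$.
A functor is {\it continuous} if it preserves colimits. Let $\AC$ be a presentable stable monoidal $\infty$-category whose product is continuous in
each variable, and let $\AC^e=\AC\otimes\AC^{\rm rev}$. The {\it Drinfeld center}
$$\Zb(\AC)=\Fun_{\AC^e}(\AC,\AC)$$
is the $\infty$-category of continuous bimodule functors. It is braided (that is, $\mathbb E_2$-monoidal), and it is universal among braided
categories acting on the monoidal category $\AC$. The forgetful functor $\For(G)=G(\unb)$ is continuous and conservative, since
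$G(Y)\simeq G(\unb)\otimes Y$.

The center of a small idempotent complete stable monoidal $\infty$-category $\AC_0$ is defined in the same way, using exact functors. Exact
endofunctors of $\AC_0$ correspond to continuous endofunctors of $\Ind\AC_0$ which preserve compact objects. So $\Zb(\AC_0)$ is the full subcategory
of those $G\in\Zb(\Ind\AC_0)$ such that $\For(G)$ is compact.

\subsection{Localization}\label{sub:loc}
Let $\TC$ be the localizing subcategory generated by a set $\Sigma$ of compact objects in a compactly generated category $\AC'$. The inclusion of
$\TC$ has a right adjoint $\Gamma$. The map $\Gamma M\to M$ is the unique map from an object of $\TC$ to $M$ whose cone lies in $\TC^\perp$, and
$\TC\to\AC'/\TC^\perp$ is an equivalence. The objects of $\TC$ which are compact in $\AC'$ form the thick subcategory generated by $\Sigma$.
See~\cite{neeman} and~\cite{rickard}.

\subsection{Selfinjective algebras}\label{sub:stable}
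Let $D$ be a finite dimensional selfinjective algebra. The category $\Ind D^b(D\modules)$ is modelled by the complexes of injective $D$-modules up to
homotopy, the compact objects being the injective resolutions of the objects of $D^b(D\modules)$. Its quotient by the localizing subcategory generated by
$D$ is the stable category of all $D$-modules~\cite{krause2}. The compact objects of this quotient are, up to isomorphism, the finite dimensional
modules. Every module is the direct sum of an injective module and a module without non-zero injective summands.

Let $S$ be a finite dimensional module and let $S'=\Omega\nu S$, where $\Omega$ is the syzygy functor and $\nu$ is the Nakayama functor. The
Auslander--Reiten formula~\cite{krause1} provides a linear form $\tr:\sHom(S,S')\to k$ such that
\begin{equation}\label{eq:ar}
\sHom(X,S')\longiso\sHom(S,X)^*,\qquad f\longmapsto\bigl(g\mapsto\tr(f\circ g)\bigr),
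\end{equation}
for every $D$-module $X$, of finite dimension or not. Every finite dimensional module is stably isomorphic to some $S'$.

\end{document}
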